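\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\newcommand{\bO}{{\bf 0}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{{\sf T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\sect}[1]{\S\ref{sec:#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Feigin analysis of the invariant sets of boundary equilibrium bifurcations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a boundary equilibrium bifurcation (BEB) of a Filippov system, a regular equilibrium with $D_L$ unstable directions meets a pseudo-equilibrium with $D_S$ unstable directions. Simpson showed that the two annihilate exactly when $D_L - D_S$ is odd. Here this rule is extended from equilibria to general invariant sets, in any dimension and with all nonlinear terms retained. We first find the necessary and sufficient condition on the leading-order terms for every orbit to leave a fixed neighbourhood on one side of the bifurcation, whatever the nonlinear terms. No genericity is assumed, and the escape time is logarithmic. For hyperbolic equilibria and a transversal unfolding the condition is that $D_L - D_S$ is odd. The method also settles a conjecture of Simpson on nonsmooth-folds of maps: it is false as stated, and it holds precisely when no eigenvector with an eigenvalue of unit modulus is tangent to the switching manifold. We then show that the integer $D_L - D_S$ carries more information than its parity. If $|D_L - D_S| \ge 2$, then either the BEB creates recurrent motion or a homoclinic or heteroclinic cycle, or the boundary equilibrium is not an isolated invariant set. The threshold $2$ is optimal.
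\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

A Filippov system consists of smooth vector fields that meet along discontinuity surfaces, which orbits may cross or slide along \cite{Fi88}. Such systems are used to model dry friction, relay control and threshold policies in ecology \cite{DiBu08}. A boundary equilibrium bifurcation (BEB) takes place when a zero of one of the vector fields, a {\em regular equilibrium}, arrives at a discontinuity surface. There it meets a zero of the sliding vector field, a {\em pseudo-equilibrium}. The two equilibria exist either on opposite sides of the bifurcation ({\em persistence}) or on the same side (a {\em nonsmooth-fold}) \cite{DiBu08,DiNo08}.

Building on work of Feigin for maps \cite{Fe78}, Simpson \cite{Si18} proved that the two cases can be told apart by counting eigenvalues. If the equilibria are hyperbolic, with $D_L$ and $D_S$ unstable directions, then the BEB is a nonsmooth-fold if and only if $D_L - D_S$ is odd. This theorem concerns equilibria only, whereas BEBs also create limit cycles and chaotic sets. In the plane all generic cases have been listed \cite{HoHo16,KuRi03}. In higher dimensions no list is available, so it is natural to ask what the eigenvalues say about the other invariant sets.

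The closest earlier result is again due to Simpson \cite{Si25}, who extended an observation of Carmona {\em et al.}~\cite{CaFr02}. He showed that beyond a nonsmooth-fold the {\em leading-order truncation} of the system has no bounded orbit, because a certain linear function increases along orbits. He did this for Filippov systems, continuous piecewise-smooth ODEs, impacting hybrid systems and continuous piecewise-smooth maps. Nonlinear terms destroy the monotonicity of the linear function. He nevertheless expected the conclusion to hold locally for the full system in all four settings, and stated this as a formal conjecture for maps. (Nonlinear terms have been handled for a different question, the stability of the boundary equilibrium \cite{Si21,Si26}.)

Our first theorem determines exactly when this expectation is correct. Given any leading-order terms, degenerate or not, it decides whether all local invariant sets are absent on one side of the BEB for every choice of the nonlinear terms. For a nonsmooth-fold there is a single obstruction, namely an eigenvector that has a purely imaginary eigenvalue and is tangent to the discontinuity surface. If there is no such eigenvector, then the linear function can be corrected to a Lyapunov function for the full system. If there is one, then quadratic terms can create a periodic orbit beyond the fold. The corresponding statement holds in each of the other three settings.

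Our second theorem uses the integer $D_L - D_S$ and not just its parity. In a smooth system a change of two in the number of unstable directions signals a Hopf bifurcation. At a BEB the eigenvalues jump and there is no centre manifold. Even so, we prove that $|D_L - D_S| \ge 2$ forces non-stationary dynamics near the bifurcation, and that no smaller difference does. The tool is the Conley index \cite{Co78}. Its use to detect bifurcations is well established, see for example \cite{LiWa18}, and it has been developed for nonsmooth systems in \cite{CaLi26,CaRe08,KuKu00,Mr90,Th22}.

We set up the problem in \sect{setup} and recall the behaviour of the equilibria in \sect{eq}. The two theorems are stated in \sect{Feigin} and proved in \sect{proof1} and \sect{proof2}. Section \ref{sec:other} treats the other three classes of systems, including the conjecture of \cite{Si25}. Examples in two and three dimensions are given in \sect{2d} and \sect{3d}, and \sect{conc} describes what is left open.

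We write $e_1,\ldots,e_n$ for the coordinate vectors of $\mathbb{R}^n$, $\| \cdot \|$ for the Euclidean norm, and $B_\eta$ for the closed ball of radius $\eta$ about the origin $\bO$. A matrix is {\em hyperbolic} if it has no eigenvalue with zero real part.

%===============================================================================
\section{Preliminaries}
\label{sec:setup}

Let $x \in \mathbb{R}^n$ and $\mu \in \mathbb{R}$, and consider
\begin{equation}
\dot{x} = \begin{cases}
F^L(x;\mu), & x_1 < 0, \\
F^R(x;\mu), & x_1 > 0,
\end{cases}
\label{eq:F}
\end{equation}
with discontinuity surface $\Sigma = \{ x_1 = 0 \}$. We assume that $F^L$ and $F^R$ are $C^1$ near $(x;\mu) = (\bO;0)$ and that $F^L(\bO;0) = \bO$. Thus
\begin{equation}
F^L(x;\mu) = A x + b \mu + E(x;\mu), \qquad F^R(x;\mu) = c + o(1),
\label{eq:FLFR}
\end{equation}
where $E = o(\|x\| + |\mu|)$. We call $(A,b,c)$ the {\em leading-order data}. The system is {\em truncated} if $E \equiv \bO$ and $F^R \equiv c$.

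As in \cite{Fi88}, a {\em solution} is a locally absolutely continuous function $x(t)$ with
\begin{equation}
\dot{x} = (1-\theta) F^L(x;\mu) + \theta F^R(x;\mu)
\label{eq:solution}
\end{equation}
for almost all $t$. Here $\theta(t) \in [0,1]$ is measurable, equals $0$ when $x_1(t) < 0$, and equals $1$ when $x_1(t) > 0$. Solutions exist in both directions of time but need not be unique. A solution is {\em complete} if it is defined for all $t \in \mathbb{R}$. An {\em invariant set} is a union of orbits of complete solutions, and an {\em equilibrium} is a constant solution.

Suppose $c_1 \ne 0$. Near the origin, solutions contained in $\Sigma$ obey $\dot{x} = F^S(x;\mu)$, where
\begin{equation}
F^S = \frac{F^L_1 F^R - F^R_1 F^L}{F^L_1 - F^R_1}.
\label{eq:FS}
\end{equation}
This formula defines a $C^1$ function on a full neighbourhood of $(\bO;0)$, with $F^S_1 \equiv 0$ and
\begin{equation}
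M = D F^S(\bO;0) = \left( I - \frac{c e_1^\T}{c_1} \right) A.
\label{eq:M}
\end{equation}
The sliding motion has Jacobian matrix $\tilde{M}$, obtained by deleting the first row and column of $M$. If $n = 1$ we set $\det(\tilde{M}) = 1$.

%===============================================================================
\section{Equilibria}
\label{sec:eq}

The material in this section is known \cite{DiBu08,Si18}. When $\det(A) \ne 0$ we define
\begin{equation}
p^\T = -e_1^\T A^{-1},
\label{eq:p}
\end{equation}
so that $p^\T A x = -x_1$. If also $c_1 \ne 0$, then Lemma 6 of \cite{Si18} states that
\begin{equation}
p^\T c = -\frac{c_1 \det(\tilde{M})}{\det(A)}.
\label{eq:pc}
\end{equation}
We call the BEB {\em non-degenerate} if $\det(A)$, $c_1$, $\det(\tilde{M})$ and $p^\T b$ are all non-zero. These are the hypotheses of \cite[Theorem 4]{Si18}. The implicit function theorem then gives a locally unique zero $x^L(\mu)$ of $F^L$ and a locally unique zero $x^S(\mu) \in \Sigma$ of $F^S$. Both are $C^1$ and vanish at $\mu = 0$. Each is termed {\em admissible} when it is an equilibrium of \eqref{eq:F}.

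\begin{lemma}
Suppose the BEB is non-degenerate. Near $(\bO;0)$ there are no equilibria other than $x^L$ and $x^S$. For small $\mu \ne 0$, $x^L$ is admissible if and only if $p^\T b \,\mu < 0$, in which case $x^L_1 < 0$. Also $x^S$ is admissible if and only if $(p^\T b)(p^\T c) \mu < 0$, in which case $F^L_1 F^R_1 < 0$ at $x^S$.
\label{le:eq}
\end{lemma}

\begin{proof}
Since $c \ne \bO$ there is no local equilibrium in $x_1 > 0$, and any equilibrium on $\Sigma$ is a zero of $F^S$. We have $x^L_1 = p^\T b \,\mu + o(\mu)$. At $x^S$ we have $F^L + u F^R = \bO$ with $u = -F^L_1/F^R_1 = \cO(\mu)$, so $x^S$ is admissible if and only if $u \ge 0$. Multiplying by $p^\T$ and using $x^S_1 = 0$ gives $p^\T b \,\mu + u \,p^\T c = o(\mu)$, where $p^\T c \ne 0$ by \eqref{eq:pc}.
\end{proof}

So the BEB is a nonsmooth-fold if $p^\T c > 0$, and is of persistence type if $p^\T c < 0$.

We call a non-degenerate BEB {\em hyperbolic} if $A$ and $\tilde{M}$ are hyperbolic. In this case let $D_L$ be the number of eigenvalues of $A$ with positive real part, counted with multiplicity. Let $D_S$ be the same number for $\tilde{M}$, increased by one if $c_1 > 0$ because the sliding region is then repelling. The sign of $\det(A)$ is $(-1)^{n-D_L}$ and the sign of $c_1 \det(\tilde{M})$ is $(-1)^{n-D_S}$. Hence \eqref{eq:pc} gives the parity rule of \cite{Si18}:
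\begin{equation}
\sgn \left( p^\T c \right) = (-1)^{D_L + D_S + 1}.
\label{eq:parity}
\end{equation}

%===============================================================================
\section{Feigin analysis for invariant sets}
\label{sec:Feigin}

We say that a system {\em empties for $\mu > 0$} if there exist $\eta, \mu_0 > 0$ such that, for all $\mu \in (0,\mu_0)$, no solution remains in $B_\eta$ for all $t \ge 0$. The essential point is that $\eta$ does not depend on $\mu$. The side $\mu < 0$ is treated by replacing $\mu$ with $-\mu$. We need the following condition:
\begin{equation}
\text{there is no $v \in \mathbb{C}^n \setminus \{ \bO \}$ with $v_1 = 0$ and $A v = \ri \omega v$ for some $\omega \in \mathbb{R}$.}
\tag{H}
\label{eq:H}
\end{equation}

\begin{theorem}
Let $A \in \mathbb{R}^{n \times n}$ and $b, c \in \mathbb{R}^n$ be arbitrary. Every system \eqref{eq:F} with leading-order data $(A,b,c)$ empties for $\mu > 0$ if and only if
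\begin{equation}
\det(A) \ne 0, \qquad p^\T b > 0, \qquad p^\T c > 0, \qquad \text{and \eqref{eq:H} holds}.
\label{eq:cond}
\end{equation}
If \eqref{eq:cond} fails, there is a counterexample with $F^R$ constant and $F^L$ a polynomial of degree at most two. If \eqref{eq:cond} holds, then for each such system there exist $\eta, \mu_0, K > 0$ with the following properties.
\begin{enumerate}
\item[(i)]
For $0 < \mu < \mu_0$, no solution remains in $B_\eta$ over a time interval longer than $K \ln(1/\mu)$.
\item[(ii)]
For $-\mu_0 < \mu \le 0$, every complete solution in $B_\eta$ satisfies $\|x(t)\| \le K |\mu|$ for all $t$.
\end{enumerate}
\label{th:escape}
\end{theorem}

The order $\ln(1/\mu)$ is attained whenever $c_1 \ne 0$, see \sect{proof1}. Part (ii) shows that on the other side of the fold all local invariant sets, however complicated, shrink to the origin at a linear rate.

Condition \eqref{eq:H} is mild. It is weaker than {\em observability}, which means that no eigenvector of $A$ has $v_1 = 0$ and is needed for the normal form of \cite{Si18}. Also, if $c_1 \ne 0$ and $v$ violates \eqref{eq:H}, then $M v = \ri \omega v$ by \eqref{eq:M}, so $\ri \omega$ is an eigenvalue of both $A$ and $\tilde{M}$. Thus \eqref{eq:H} holds as soon as one of these matrices is hyperbolic. Combining Theorem \ref{th:escape} with Lemma \ref{le:eq} and \eqref{eq:parity}, we obtain the parity rule for all invariant sets.

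\begin{corollary}
A system \eqref{eq:F} with a hyperbolic BEB empties on one side of the bifurcation if and only if $D_L - D_S$ is odd.
\label{co:parity}
\end{corollary}

We now turn from the absence of invariant sets to their presence. A {\em recurrent solution} is a non-constant complete solution $x$ such that $x(\cdot + t_k) \to x$ locally uniformly for some sequence $t_k \to \infty$. Periodic and quasi-periodic solutions are examples. A {\em connection} is a non-constant complete solution that converges to an equilibrium as $t \to -\infty$ and to an equilibrium as $t \to \infty$. A {\em cycle} is a closed chain of connections, that is, a homoclinic orbit or a heteroclinic cycle. We say that the system {\em oscillates} in a set $N$ if $N$ contains a recurrent solution or a cycle. A connection between the two equilibria of a nonsmooth-fold does not by itself count as oscillation.

\begin{theorem}
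Suppose \eqref{eq:F} has a hyperbolic BEB with $|D_L - D_S| \ge 2$, and choose the sign of $\mu$ so that $p^\T b > 0$.
\begin{enumerate}
\item[(i)]
If $D_L - D_S$ is odd, then there exists $K > 0$ such that the system oscillates in $B_{K |\mu|}$ for all sufficiently small $\mu < 0$.
\item[(ii)]
If $D_L - D_S$ is even, then at least one of the following holds.
\begin{enumerate}
\item[(a)]
At $\mu = 0$ every ball $B_\eta$ contains a non-constant complete solution.
\item[(b)]
There exists $\sigma \in \{ -1, 1 \}$ such that, for every $\eta > 0$, the system oscillates in $B_\eta$ for all sufficiently small $\mu$ of sign $\sigma$.
\end{enumerate}
\end{enumerate}
Conversely, let $n \ge 1$ and $D_L, D_S \in \{ 0,\ldots,n \}$ with $|D_L - D_S| \le 1$. Then these values are realised by a hyperbolic BEB of an observable truncated system that does not satisfy (a) and does not oscillate in any ball for any $\mu$.
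\label{th:osc}
\end{theorem}

For example, suppose a stable equilibrium persists through a hyperbolic BEB and emerges unstable. Then $D_L - D_S$ is even and non-zero, so part (ii) applies in any dimension. Alternative (a) cannot be omitted, see \sect{2d}.

%===============================================================================
\section{Proof of Theorem \ref{th:escape}}
\label{sec:proof1}

Up to a constant factor, the function used in \cite{Si25} is $p^\T x$. In $x_1 < 0$ its rate of change is $|x_1| + p^\T b \,\mu + p^\T E$. The first two terms do not dominate $E$ near $\Sigma$, so we add a function that gains $\|x\|$ at the cost of a multiple of $|x_1|$. It is built from two standard devices, output injection from control theory and an adapted norm for a hyperbolic matrix.

\begin{lemma}
Suppose \eqref{eq:H} holds. There exist $L > 0$ and a Lipschitz function $W : \mathbb{R}^n \to \mathbb{R}$, with $W(\bO) = 0$, such that every absolutely continuous curve $x(t)$ satisfies
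\begin{equation}
\frac{d}{dt} W(x) \ge \|x\| - L \big( |x_1| + \| \dot{x} - A x \| \big)
\label{eq:Wdot}
\end{equation}
for almost all $t$.
\label{le:W}
\end{lemma}

\begin{proof}
Let $\mathcal{N} = \bigcap_{k \ge 0} \ker \left( e_1^\T A^k \right)$. This subspace is $A$-invariant and lies in $\Sigma$, so the restriction of $A$ to $\mathcal{N}$ is hyperbolic by \eqref{eq:H}. For any $\ell \in \mathbb{R}^n$ the matrix $G = A + \ell e_1^\T$ agrees with $A$ on $\mathcal{N}$. The pair induced by $(A,e_1^\T)$ on $\mathbb{R}^n / \mathcal{N}$ is observable. By the pole-shifting theorem \cite{So98}, we can therefore choose $\ell$ to give the map induced by $G$ on $\mathbb{R}^n / \mathcal{N}$ any prescribed real characteristic polynomial. We choose $\ell$ so that $G$ is hyperbolic.

Write $x = x^s + x^u$ for the splitting into the stable and unstable subspaces of $G$, and let
\begin{equation}
W(x) = \int_0^\infty \left( \left\| \re^{-s G} x^u \right\| - \left\| \re^{s G} x^s \right\| \right) ds.
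\nonumber
\end{equation}
This is a difference of two seminorms, so it is Lipschitz, with constant $L_0$ say. For $h > 0$,
\begin{equation}
W \left( \re^{h G} x \right) - W(x)
= \int_0^h \left( \left\| \re^{s G} x^u \right\| + \left\| \re^{s G} x^s \right\| \right) ds
\ge h \|x\| + o(h).
\nonumber
\end{equation}
At almost all $t$ both $x$ and $W \circ x$ are differentiable, and then $x(t+h) = \re^{h G} x + h (\dot{x} - G x) + o(h)$. Hence $\frac{d}{dt} W(x) \ge \|x\| - L_0 \| \dot{x} - G x \|$. Since $G x = A x + \ell x_1$, this gives \eqref{eq:Wdot}.
\end{proof}

The next lemma is stated for slightly more general curves than solutions, for use in \sect{other}.

\begin{lemma}
Suppose \eqref{eq:cond} holds. There exist $\eta, \mu_0, \delta, \kappa, K_0 > 0$ and a Lipschitz function $V : \mathbb{R}^n \to \mathbb{R}$, with $V(\bO) = 0$, that have the following property. Let $|\mu| \le \mu_0$ and let $x(t) \in B_\eta$ be absolutely continuous with
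\begin{equation}
\dot{x} = (1-\theta) F^L(x;\mu) + \theta g,
\label{eq:curve}
\end{equation}
where $\| g(t) - c \| \le \delta$, $\theta(t) \in [0,1]$, and $\theta(t) = 1$ when $x_1(t) > 0$. Then, for almost all $t$,
\begin{equation}
\frac{d}{dt} V(x) \ge \kappa \big( \|x\| + \theta \big) +
\begin{cases}
\kappa \mu, & \mu \ge 0, \\
-K_0 |\mu|, & \mu \le 0.
\end{cases}
\label{eq:Vdot}
\end{equation}
\label{le:V}
\end{lemma}

\begin{proof}
Let $\beta = p^\T b$, $\gamma = p^\T c$ and $C_0 = 2 + \|c\| + \|A\|$. Choose $\tau > 0$ and $\delta \in (0,1]$ such that
\begin{equation}
\tau L \le 1, \qquad \tau L \|b\| \le \frac{\beta}{2}, \qquad
\tau L C_0 \le \frac{\gamma}{4}, \qquad \|p\| \delta \le \frac{\gamma}{4},
\nonumber
\end{equation}
and let
\begin{equation}
V(x) = p^\T x + \tau W(x).
\label{eq:V}
\end{equation}
Then choose $\eta, \mu_0 \in \left( 0, \frac{1}{2} \right]$ such that $\beta \mu_0 \le \gamma$ and
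\begin{equation}
(\|p\| + 1) \|E(x;\mu)\| \le \frac{\tau}{2} \|x\| + \frac{\beta}{4} |\mu|
\label{eq:Ebound}
\end{equation}
for all $x \in B_\eta$ and $|\mu| \le \mu_0$.

If $\theta < 1$ then $x_1 \le 0$, so $p^\T A x = |x_1|$. Hence for all values of $\theta$,
\begin{align*}
p^\T \dot{x} &\ge (1-\theta) \big( |x_1| + \beta \mu - \|p\| \|E\| \big) + \frac{3 \gamma}{4} \theta, \\
|x_1| + \| \dot{x} - A x \| &\le (1-\theta) \big( |x_1| + \|b\| |\mu| + \|E\| \big) + C_0 \theta.
\end{align*}
Combining these with \eqref{eq:Wdot} and then \eqref{eq:Ebound} gives
\begin{align*}
\frac{d}{dt} V(x)
&\ge \tau \|x\| + (1-\theta) \left( \beta \mu - \frac{\beta}{2} |\mu| - (\|p\| + 1) \|E\| \right) + \frac{\gamma}{2} \theta \\
&\ge \frac{\tau}{2} \|x\| + (1-\theta) \left( \beta \mu - \frac{3 \beta}{4} |\mu| \right) + \frac{\gamma}{2} \theta.
\end{align*}
Since $\beta |\mu| \le \gamma$, we obtain \eqref{eq:Vdot} with $\kappa = \min \left( \frac{\tau}{2}, \frac{\beta}{4}, \frac{\gamma}{4} \right)$ and $K_0 = 2 \beta$.
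\end{proof}

\begin{proof}[Proof of Theorem \ref{th:escape}]
Suppose \eqref{eq:cond} holds. Decrease $\eta$ and $\mu_0$ so that $\| F^R - c \| \le \delta$. Then Lemma \ref{le:V} applies to every solution in $B_\eta$. Let $C \ge 1$ be a Lipschitz constant for $V$, let $\kappa_1 = \kappa / C$, and write $y(t) = V(x(t))$. Notice $|y| \le C \|x\| \le C \eta$.

If $\mu > 0$, then $\dot{y} \ge \kappa_1 (|y| + \mu)$. So the time for which a solution can remain in $B_\eta$ is at most
\begin{equation}
\int_{-C \eta}^{C \eta} \frac{dy}{\kappa_1 (|y| + \mu)} = \frac{2}{\kappa_1} \ln \left( 1 + \frac{C \eta}{\mu} \right).
\label{eq:time}
\end{equation}
This proves (i), and hence that the system empties.

If $\mu \le 0$, then $\dot{y} \ge \kappa_1 (|y| - R)$, where $R = K_0 |\mu| / \kappa_1$. Consider a complete solution in $B_\eta$. If $y > R$ at some time, then $y - R$ grows exponentially as $t \to \infty$. If $y < -R$ at some time, then $-y - R$ grows exponentially as $t \to -\infty$. Since $y$ is bounded, $|y| \le R$ at all times. Integrating \eqref{eq:Vdot} now gives
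\begin{equation}
\kappa \int_t^{t+1} \big( \|x\| + \theta \big) \,ds \le 2 R + K_0 |\mu|
\nonumber
\end{equation}
for every $t$. By \eqref{eq:solution} we have $\| \dot{x} \| \le C_1 (\|x\| + |\mu| + \theta)$ for a constant $C_1$. Thus $\|x(t)\| \le \int_t^{t+1} (\|x\| + \|\dot{x}\|) \,ds$ is at most a constant multiple of $|\mu|$, which proves (ii).

Now suppose \eqref{eq:cond} fails. We take
\begin{equation}
F^L(x;\mu) = A x + b \big( \mu - q(x) \big), \qquad F^R(x;\mu) = c,
\label{eq:counter}
\end{equation}
where $q$ is a quadratic form. In each of five exhaustive cases we give, for every $\mu > 0$, a complete solution whose size is $\cO(\sqrt{\mu})$ as $\mu \to 0$. Observe that a point is an equilibrium if $x_1 \le 0$ and $F^L = \bO$, or if $x_1 = 0$ and $F^L + u c = \bO$ for some $u > 0$. In cases 2--5 we assume $\det(A) \ne 0$.
\begin{enumerate}
\item
If $\det(A) = 0$, take a unit vector $v$ with $A v = \bO$ and $v_1 \le 0$. With $q(x) = \|x\|^2$ the point $\sqrt{\mu} \,v$ is an equilibrium.
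\item
If $p^\T b \le 0$, then with $q = 0$ the point $-A^{-1} b \mu$ is an equilibrium.
\item
If $p^\T b > 0 > p^\T c$, let $u = -\mu \,p^\T b / p^\T c > 0$. With $q = 0$ the point $-A^{-1} (b \mu + u c)$ lies on $\Sigma$ and is an equilibrium.
\item
If $p^\T c = 0$ and $c \ne \bO$, let $u = \sqrt{\mu} / \| A^{-1} c \|$. With $q(x) = \|x\|^2$ the point $-u A^{-1} c$ lies on $\Sigma$ and is an equilibrium. If $c = \bO$, then $\mu e_1$ is an equilibrium.
\item
If $p^\T b > 0$ and \eqref{eq:H} fails, take $v \ne \bO$ with $v_1 = 0$ and $A v = \ri \omega v$, where necessarily $\omega \ne 0$. Let $w = A^{-1} b$. Since $w_1 = -p^\T b < 0$, the vectors ${\rm Re}(v)$, ${\rm Im}(v)$ and $w$ are linearly independent. So we can choose $q$ with $q({\rm Re}(\zeta v) + s w) = |\zeta|^2$ for all $\zeta \in \mathbb{C}$ and $s \in \mathbb{R}$. The periodic function
\begin{equation}
x(t) = \sqrt{2 \mu} \,{\rm Re} \left( \re^{\ri \omega t} v \right) + \mu w
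\label{eq:periodic}
\end{equation}
satisfies $x_1 < 0$, $q(x) = 2 \mu$ and $\dot{x} = A x - b \mu = F^L(x;\mu)$, so it is a solution. \qedhere
\end{enumerate}
\end{proof}

To see that the bound in (i) has the optimal order, suppose $c_1 < 0$ (if $c_1 > 0$, reverse time). Work in a small fixed ball on which $F^R_1 \le c_1/2$. A solution starting at $\bO$ cannot enter $x_1 > 0$ while in this ball. Also $\dot{x}_1 = 0$ at almost all times at which $x_1 = 0$, so \eqref{eq:solution} gives $\theta \le 2 |F^L_1| / |c_1|$. Hence $\|\dot{x}\| \le C_2 (\|x\| + \mu)$ for a constant $C_2$, and so $\|x(t)\| \le \mu (\re^{C_2 t} - 1)$. This solution needs a time of order $\ln(1/\mu)$ to leave the ball.

%===============================================================================
\section{Proof of Theorem \ref{th:osc}}
\label{sec:proof2}

For a compact set $N$, let $\Inv(N)$ be the union of the orbits of all complete solutions in $N$. The set $N$ is {\em isolating} if $\Inv(N)$ lies in its interior. For a $C^1$ vector field, the Conley index of an isolating set $N$ has a Poincar\'e polynomial $P(N)$, whose variable we denote by $z$. We use only the following facts \cite{Co78,CoZe84}.
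\begin{enumerate}
\item[(C1)]
For a given vector field, $P(N)$ depends only on $\Inv(N)$. It is $0$ if $\Inv(N)$ is empty, and $z^D$ if $\Inv(N)$ is a hyperbolic equilibrium with $D$ unstable directions.
\item[(C2)]
If $N$ is isolating along a continuous path of vector fields, then $P(N)$ is constant along the path.
\item[(C3)]
Let $N^+$ and $N^-$ be disjoint isolating subsets of an isolating set $N$. Suppose each complete solution in $N$ lies in $N^+$, or lies in $N^-$, or lies in $N^+$ for all large negative $t$ and in $N^-$ for all large positive $t$. Then $P(N^+) + P(N^-) = P(N) + (1+z) Q(z)$, where $Q$ is a polynomial with non-negative integer coefficients.
\end{enumerate}

We carry $P$ over to Filippov systems by smooth approximation, in the spirit of \cite{KuKu00,Th22}. Fix a smooth non-decreasing function $\psi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\psi(0) = \frac{1}{2}$ and $\psi'(0) > 0$. For $\ee > 0$, the {\em $\ee$-smoothing} of a pair $(F^L,F^R)$ is the $C^1$ system \eqref{eq:solution} with $\theta = \psi(x_1/\ee)$. The $0$-smoothing is the Filippov system itself. The following compactness property is standard \cite{Fi88}.

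\begin{lemma}
Suppose $(F^L_k,F^R_k) \to (F^L,F^R)$ uniformly on a compact set $N$, and $\ee_k \to 0$ with $\ee_k \ge 0$. Let $x^k$ be a complete solution in $N$ of the $\ee_k$-smoothing of $(F^L_k,F^R_k)$. Then a subsequence converges locally uniformly to a complete solution in $N$ of the Filippov system $(F^L,F^R)$.
\label{le:limit}
\end{lemma}

\begin{proof}
The $x^k$ are uniformly Lipschitz. So along a subsequence $x^k \to x$ locally uniformly and $\theta_k \to \theta$ weak-$*$ in $L^\infty(\mathbb{R})$. We can then pass to the limit in the integrated form of \eqref{eq:solution}. On any compact interval where $x_1 < 0$ we have $\theta_k = 0$ for large $k$, so $\theta = 0$ there. Likewise $\theta = 1$ where $x_1 > 0$.
\end{proof}

Let $N$ be isolating for a Filippov system. By Lemma \ref{le:limit}, $N$ is isolating for the $\ee$-smoothings of all nearby pairs, for all small $\ee \ge 0$. By (C2) those with $\ee > 0$ share the same polynomial, and we take this as the definition of $P(N)$ for the Filippov system. It is locally constant in $(F^L,F^R)$, so (C2) holds for Filippov systems too. Lemma \ref{le:limit} also shows that any open set containing $\Inv(N)$ contains the corresponding set of the $\ee$-smoothing when $\ee$ is small. So for Filippov systems it remains true that $P(N)$ depends only on $\Inv(N)$ and is $0$ if $\Inv(N)$ is empty.

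\begin{lemma}
Suppose the BEB is hyperbolic and $\mu \ne 0$ is small. Let $N$ be a sufficiently small closed ball centred at an admissible equilibrium. Then this equilibrium is the only complete solution in $N$. Moreover $P(N) = z^{D_L}$ for $x^L$, and $P(N) = z^{D_S}$ for $x^S$.
\label{le:index}
\end{lemma}

\begin{proof}
The Jacobian matrices of $F^L$ at $x^L$ and of $F^S|_\Sigma$ at $x^S$ tend to $A$ and $\tilde{M}$ as $\mu \to 0$. So they are hyperbolic, with the same numbers of unstable eigenvalues. The claim for $x^L$ now follows from (C1).

For $x^S$, take $N$ so small that $c_1 F^L_1 < 0 < c_1 F^R_1$ on $N$ and that $x^S$ is the only complete solution of $\dot{x} = F^S$ in $N \cap \Sigma$. Let $d = (F^L - F^R)/(F^L_1 - F^R_1)$. Then $d_1 = 1$, and $F^J = F^S + F^J_1 d$ for $J \in \{ L, R \}$. For $s \in [0,1]$, replace $F^J$ with
\begin{equation}
F^S \big( (1-s) x_1, x_2, \ldots, x_n \big)
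+ \Big( (1-s) F^J_1(x) + s \,\sgn \left( F^J_1(x) \right) \Big) \big( (1-s) d(x) + s e_1 \big).
\nonumber
\end{equation}
At $s = 0$ this is the given system. For every $s$ the first components keep their signs on $N$, and the sliding vector field on $\Sigma$ is $F^S$. Thus a solution with $x_1 \ne 0$ at some time leaves $N$, backwards in time if $c_1 < 0$ and forwards in time if $c_1 > 0$. So complete solutions in $N$ lie in $\Sigma$, follow $F^S$, and equal $x^S$.

By (C2) we may compute $P(N)$ at $s = 1$. Here the $\ee$-smoothing is the product system
\begin{equation}
\dot{x} = F^S(0,x_2,\ldots,x_n) + \sgn(c_1) \big( 2 \psi(x_1/\ee) - 1 \big) e_1 \,.
\nonumber
\end{equation}
Its only complete solution in $N$ is $x^S$, which is hyperbolic with $D_S$ unstable directions.
\end{proof}

The next lemma combines the Butler--McGehee argument \cite{BuWa86} with the usual construction of minimal sets.

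\begin{lemma}
Let $N$ be a compact set containing finitely many equilibria. Suppose each of them, $\xi$, is the only complete solution in some closed ball $N_\xi$ centred at $\xi$. If the system does not oscillate in $N$, then every non-constant complete solution in $N$ is a connection.
\label{le:converge}
\end{lemma}

\begin{proof}
Let $X$ be the set of complete solutions in $N$, with the topology of locally uniform convergence. It is a compact metric space by Lemma \ref{le:limit}, and time translation is a flow on $X$. Limit sets below refer to this flow. For each equilibrium $\xi$ define the compact set
\begin{equation}
U_\xi = \left\{ x \in X \,\middle|\, x(0) \in \partial N_\xi \text{ and } x(t) \in N_\xi \text{ for all } t \le 0 \right\}.
\label{eq:U}
\end{equation}
Its members are non-constant. They converge to $\xi$ as $t \to -\infty$, because their $\alpha$-limit sets consist of complete solutions in $N_\xi$. Let $\mathcal{F}$ be the family of non-empty compact invariant sets $Y \subset X$ such that $Y$ meets $U_\xi$ for every equilibrium $\xi \in Y$.

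Let $\Lambda$ be the $\alpha$-limit set or the $\omega$-limit set of some $x \in X$, and suppose $\Lambda$ is not a single equilibrium. We claim $\Lambda \in \mathcal{F}$. Let $\xi \in \Lambda$ be an equilibrium. In the relevant direction of time, $x$ spends arbitrarily long intervals in the interior of $N_\xi$. It does not eventually remain in $N_\xi$, as this would give $\Lambda = \{ \xi \}$. Extend each of these intervals to the right, up to the first time $t_k$ at which $x$ meets $\partial N_\xi$. The $t_k$ diverge in the relevant direction, and any limit point of $x(\cdot + t_k)$ belongs to $\Lambda \cap U_\xi$. This proves the claim.

So if the conclusion of the lemma fails, $\mathcal{F}$ is non-empty. By compactness the intersection of a nested family in $\mathcal{F}$ belongs to $\mathcal{F}$. Thus $\mathcal{F}$ has a minimal member $Y$ by Zorn's lemma. If some $x \in Y$ does not converge to an equilibrium as $t \to \infty$, then its $\omega$-limit set belongs to $\mathcal{F}$, so equals $Y$ and contains $x$. Then $x$ is a recurrent solution. Otherwise $Y$ contains an equilibrium, and for each equilibrium $\xi \in Y$ any member of $Y \cap U_\xi$ is a connection from $\xi$ to an equilibrium in $Y$. Following such connections produces a cycle. In both cases the system oscillates in $N$.
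\end{proof}

\begin{proof}[Proof of Theorem \ref{th:osc}]
{\em Part (i).}
By \eqref{eq:parity} the conditions \eqref{eq:cond} hold. Let $N = B_\eta$, with $\eta$ small enough for both Lemma \ref{le:eq} and Theorem \ref{th:escape}. By that theorem $N$ is isolating for all small $\mu$, and $\Inv(N)$ is empty for $\mu > 0$. Hence $P(N) = 0$ for all small $\mu$ by (C2).

Fix a small $\mu < 0$. Since $\Inv(N) \subset B_{K |\mu|}$, it suffices to show that the system oscillates in $N$. Suppose it does not. By Lemmas \ref{le:index} and \ref{le:converge} and the absence of cycles, we can label the two equilibria $\xi^+$ and $\xi^-$ so that every non-constant complete solution in $N$ runs from $\xi^+$ to $\xi^-$. Let $N^\pm \subset N$ be disjoint balls about $\xi^\pm$ as in Lemma \ref{le:index}. We verify the hypothesis of (C3) for the $\ee$-smoothing, in two steps.

First, there exists $\rho > 0$ such that, for $0 < \ee < \rho$, any complete solution in $N$ of the $\ee$-smoothing that is within $\rho$ of $\xi^-$ at some time lies in $N^-$ at all later times. If not, there are such solutions $x^k$, with $\ee_k \to 0$, and times $T_k > 0$, for which
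\begin{equation}
x^k(-T_k) \to \xi^-, \qquad x^k([-T_k,0]) \subset N^-, \qquad x^k(0) \in \partial N^-.
\nonumber
\end{equation}
Pass to a subsequence with $T_k \to T \in [0,\infty]$ and $x^k \to x$ as in Lemma \ref{le:limit}. If $T < \infty$ then $x(-T) = \xi^-$, and we redefine $x(t) = \xi^-$ for $t \le -T$. In either case $x$ belongs to the set $U_{\xi^-}$ of \eqref{eq:U}. So $x$ is a non-constant complete solution emanating from $\xi^-$, a contradiction. By the same argument in reverse time, and with $\rho$ decreased if necessary, any such solution that is within $\rho$ of $\xi^+$ at some time lies in $N^+$ at all earlier times.

Second, for small $\ee$, any complete solution in $N$ of the $\ee$-smoothing with $x(0) \notin N^+ \cup N^-$ comes within $\rho$ of both $\xi^+$ and $\xi^-$. If not, Lemma \ref{le:limit} gives a non-constant complete solution in $N$ of the Filippov system that stays at distance at least $\rho$ from one of them. This is impossible.

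A complete solution that lies in neither $N^+$ nor $N^-$ has a point outside their union, by connectedness. So the two steps show that (C3) applies for small $\ee$. By Lemma \ref{le:index},
\begin{equation}
z^{D_L} + z^{D_S} = (1+z) Q(z).
\nonumber
\end{equation}
Putting $z = 1$ gives $Q(1) = 1$, so $Q(z) = z^j$ for some $j$. Hence $|D_L - D_S| = 1$, contrary to assumption.

{\em Part (ii).}
Suppose (a) fails. Then at $\mu = 0$ all sufficiently small balls $B_\eta$ have $\Inv(B_\eta) = \{ \bO \}$, so they are isolating with a common polynomial $P_0$. Since $D_L \ne D_S$, we have $z^{D_J} \ne P_0$ for some $J \in \{ L, S \}$. Let $\sigma$ be the sign of $\mu$ for which $x^J$ is admissible.

Fix a small $\eta$. For all small $\mu$ of sign $\sigma$, the ball $B_\eta$ is isolating and $P(B_\eta) = P_0$. Its only equilibrium is $x^J$, by Lemma \ref{le:eq} and \eqref{eq:parity}. If the system did not oscillate in $B_\eta$, then Lemma \ref{le:converge} and the absence of homoclinic orbits would give $\Inv(B_\eta) = \{ x^J \}$. Lemma \ref{le:index} would then give $P_0 = z^{D_J}$, a contradiction. So (b) holds.

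{\em The converse.}
Write $(D_L,D_S) = (k+i,k+j)$ with $0 \le k \le n-1$ and $i,j \in \{ 0,1 \}$. Let $b = e_1$ and $c = (2j-1) e_1$. Let $A$ be symmetric and tridiagonal, with small non-zero entries next to the diagonal. On the diagonal let $A_{11} = 2i-1$, let $k$ of the other entries be $1$, and let the rest be $-1$. Then $\tilde{M}$ is the lower-right block of $A$, and $p^\T b$ is close to $-A_{11}$. So the truncated system has a hyperbolic BEB with the required values of $D_L$ and $D_S$. It is observable, because $A v = \lambda v$ and $v_1 = 0$ force $v_2 = \cdots = v_n = 0$ in turn.

Here $F^L$ is the gradient of $\Phi(x) = \frac{1}{2} x^\T A x + \mu x_1$. A bounded complete solution cannot visit $x_1 > 0$, where $\dot{x} = c$. Thus $\theta \dot{x}_1 = 0$ almost everywhere, and the inner product of \eqref{eq:solution} with $\dot{x}$ gives $\|\dot{x}\|^2 = (1-\theta) \frac{d}{dt} \Phi(x)$. Hence $\frac{d}{dt} \Phi(x) \ge \|\dot{x}\|^2$, which rules out bounded recurrent solutions and cycles. It also shows that the limit sets of a bounded complete solution consist of equilibria, since $\Phi$ is constant on each of them. At $\mu = 0$ the only equilibrium is $\bO$. So $\Phi(x(t)) \to 0$ as $t \to \pm \infty$, and the solution is constant.
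\end{proof}

%===============================================================================
\section{Maps, continuous systems and hybrid systems}
\label{sec:other}

Here we treat the other three settings of \cite{Si25}. For the first two, let
\begin{equation}
f(x;\mu) = \begin{cases}
A x + b \mu + E^L(x;\mu), & x_1 \le 0, \\
A_R x + b \mu + E^R(x;\mu), & x_1 \ge 0,
\end{cases}
\label{eq:f}
\end{equation}
be continuous and piecewise-$C^1$, where $E^L$ and $E^R$ are $o(\|x\| + |\mu|)$. By continuity $A$ and $A_R$ differ only in their first columns. In each setting the assumptions below say that there is a nonsmooth-fold at $\mu = 0$, with neither fixed point or equilibrium admissible for $\mu > 0$.
\begin{enumerate}
\item[(M)]
{\em Maps} $x \mapsto f(x;\mu)$. We assume $\det(I-A) \det(I-A_R) < 0$ and $p^\T b > 0$, where in this setting only $p^\T = e_1^\T (I-A)^{-1}$.
\item[(O)]
{\em Continuous ODEs} $\dot{x} = f(x;\mu)$. We assume $\det(A) \det(A_R) < 0$ and $p^\T b > 0$.
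\item[(I)]
{\em Impacting hybrid systems.} The state lies in $x_1 \le 0$ and follows $F^L$ while $x_1 < 0$. On $\Sigma$, impacts add a positive multiple of a continuous vector field $h(x;\mu)$ to $x$, and sticking adds a positive multiple of $h$ to $\dot{x}$. To allow for accumulating impacts, we only require that solutions have locally bounded variation and satisfy $dx = F^L dt + h \,d\nu$, where $\nu$ is a locally finite non-negative measure and $h$ is evaluated before each jump. With $c = h(\bO;0)$, we assume $\det(A) \ne 0$, $p^\T b > 0$ and $p^\T c > 0$.
\end{enumerate}
The conjecture of \cite{Si25} (Conjecture 2 in the arXiv version) asserts that every map in setting (M) with $\det(I-A) > 0$ empties for $\mu > 0$.

\begin{theorem}
Fix leading-order terms as in (M), (O) or (I). Every system with these leading-order terms empties for $\mu > 0$ if and only if $A$ has no eigenvector $v \in \mathbb{C}^n$ with $v_1 = 0$ whose eigenvalue has unit modulus, in case (M), or zero real part, in cases (O) and (I). When this holds, orbits leave a fixed ball $B_\eta$ within a time, or number of iterations, that is $\cO(\ln(1/\mu))$.
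\label{th:other}
\end{theorem}

\begin{proof}
{\em Case (M).}
Let $A_L = A$. The adjugates of $I-A$ and $I-A_R$ have the same first row. Hence, as in \cite{Si25}, there exists $a > 0$ such that on the half-space where $A_J$ applies
\begin{equation}
p^\T (A_J - I) x = -\frac{\det(I-A_J)}{\det(I-A)} \,x_1 \ge a |x_1|.
\label{eq:mapLinear}
\end{equation}
Suppose the eigenvector condition holds. As in Lemma \ref{le:W}, choose $G = A + \ell e_1^\T$ with no eigenvalue of unit modulus. Split $x = x^s + x^u$ according to the eigenvalues inside and outside the unit circle, and let
\begin{equation}
W(x) = \sum_{k \ge 1} \left\| G^{-k} x^u \right\| - \sum_{k \ge 0} \left\| G^k x^s \right\|,
\nonumber
\end{equation}
where the inverse is taken on the unstable subspace. Then $W$ is Lipschitz and $W(G x) - W(x) = \|x^u\| + \|x^s\| \ge \|x\|$. Also $(A_J - G) x$ is $x_1$ times a fixed vector. So for $\mu > 0$ the function \eqref{eq:V} satisfies
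\begin{equation}
V(f(x;\mu)) - V(x) \ge a |x_1| + p^\T b \,\mu - \|p\| \|E^J\|
+ \tau \|x\| - \tau L \left( |x_1| + \mu + \|E^J\| \right),
\label{eq:mapV}
\end{equation}
with $L$ independent of $\tau$. Choose $\tau$ with $\tau L \le \min \left( a, \frac{1}{2} p^\T b \right)$, and then choose $\eta$ and $\mu_0$ small. For $x \in B_\eta$ and $0 < \mu < \mu_0$, the right side of \eqref{eq:mapV} is then at least a positive constant times $\|x\| + \mu$.

Thus the values $y_k$ of $V$ along an orbit in $B_\eta$ are bounded and obey $y_{k+1} \ge y_k + \kappa_1 (|y_k| + \mu)$, for some $\kappa_1 \in (0,1)$. While $y_k < 0$, the quantity $\mu - y_k$ exceeds $\mu$ and is multiplied by at most $1 - \kappa_1$ at each step. Once $y_k \ge 0$, the quantity $\mu + y_k$ is multiplied by at least $1 + \kappa_1$ at each step. Each phase lasts $\cO(\ln(1/\mu))$ steps.

Suppose instead the condition fails. Then there is an $A$-invariant line or plane $Z \subset \Sigma$ on which $A$ preserves a positive definite quadratic form $q$. The vector $w = (A-I)^{-1} b$ has $w_1 = -p^\T b < 0$. So we can extend $q$ to a quadratic form on $\mathbb{R}^n$ with $q(\zeta + s w) = q(\zeta)$ for all $\zeta \in Z$ and $s \in \mathbb{R}$. Let $E^L = E^R = -b \,q(x)$. If $q(\zeta) = 2 \mu$, then $f(\zeta + \mu w;\mu) = A \zeta + \mu w$. These points form an invariant set of size $\cO(\sqrt{\mu})$.

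{\em Case (O).}
In place of \eqref{eq:mapLinear} we have $p^\T A_J x = -\frac{\det(A_J)}{\det(A)} x_1 \ge a |x_1|$. If \eqref{eq:H} holds and $W$ is taken from Lemma \ref{le:W}, then $\frac{d}{dt} V(x)$ is bounded below by the right side of \eqref{eq:mapV}, for a suitable $L$. The bound \eqref{eq:time} follows as before. If \eqref{eq:H} fails, take $E^L = E^R = -b \,q(x)$ and use the periodic solution \eqref{eq:periodic}.

{\em Case (I).}
Suppose \eqref{eq:H} holds. Decrease $\eta$ and $\mu_0$ in Lemma \ref{le:V} so that $\|h - c\| \le \delta$. Given a solution in $B_\eta$, fill each jump with a line segment and parametrise the resulting curve by $s = t + \nu([0,t])$. The curve is Lipschitz and lies in the convex set $B_\eta \cap \{ x_1 \le 0 \}$. With $s$ as time it satisfies \eqref{eq:curve}, where $1 - \theta = dt/ds$ and $g$ is a value of $h$. So \eqref{eq:time} bounds the range of $s$, and hence that of $t$. If \eqref{eq:H} fails, we again use \eqref{eq:periodic}, which never meets $\Sigma$.
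\end{proof}

An explicit counterexample to the conjecture is
\begin{equation}
f(x;\mu) = \begin{bmatrix}
x_1 + \frac{1}{2} |x_1| + \mu - 2 x_2^2 \\
-(1+\mu) x_2 + x_2^3
\end{bmatrix}.
\nonumber
\end{equation}
Here $\det(I-A) = 1$, $\det(I-A_R) = -1$ and $p^\T b = 2$. For small $\mu < 0$ the fixed point $(2 \mu, 0)$ is attracting, and it is destroyed at $\mu = 0$. For small $\mu > 0$ the points $(-2 \mu, \pm \sqrt{\mu})$ form a period-two orbit. Its multipliers are $\frac{1}{4}$ and $(1 - 2 \mu)^2$, so a local attractor survives the fold.

%===============================================================================
\section{BEBs in two dimensions}
\label{sec:2d}

Let $n = 2$ and $c_1 < 0$. Then $|D_L - D_S| \ge 2$ means that $x^L$ is a source and $x^S$ is a sink. If $x^L$ is a focus, a limit cycle is known to be created \cite{HoHo16,KuRi03}, and this is alternative (b) of Theorem \ref{th:osc}. The case of a node, also part of the known classification, shows that alternative (a) is needed. Consider the truncated system with
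\begin{equation}
A = \begin{bmatrix} 3 & 1 \\ -2 & 0 \end{bmatrix}, \qquad
b = \begin{bmatrix} 0 \\ 1 \end{bmatrix}, \qquad
c = \begin{bmatrix} -1 \\ -1 \end{bmatrix}.
\nonumber
\end{equation}
Bounded complete solutions lie in $x_1 \le 0$. They can meet $\Sigma$ only where $x_2 \ge 0$, and there sliding motion obeys $\dot{x}_2 = (\mu - x_2)/(1 + x_2)$.

If $\mu < 0$, a solution that meets this half-line slides to the origin and then diverges, with $x_1(t) = \frac{\mu}{2} (\re^t - 1)^2$. So $x^L$ is the only bounded complete solution. If $\mu > 0$, no solution leaves the half-line. Also no solution lies in $x_1 < 0$ for all large negative $t$, because it would tend to $x^L$, which has $x^L_1 > 0$. So $x^S$ is the only bounded complete solution. Thus (b) fails.

At $\mu = 0$, for each $k > 0$, the solution with $x_1(t) = k (\re^{2t} - \re^t)$ for $t \le 0$ reaches $(0,k)$ and then slides towards the origin. These are arbitrarily small homoclinic orbits, so (a) holds.

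%===============================================================================
\section{BEBs in three dimensions}
\label{sec:3d}

Let $n = 3$ and $c_1 < 0$. Part (ii) of Theorem \ref{th:osc} covers $(D_L,D_S) = (2,0)$, $(0,2)$ and $(3,1)$. Part (i) covers $(D_L,D_S) = (3,0)$, where a source and a sink annihilate. In this case no connection ends at $x^L$ or starts at $x^S$, so there are no cycles. Hence every such fold involves a recurrent solution of size $\cO(|\mu|)$.

Three is also the least dimension in which \eqref{eq:H} can fail with $\det(A) \ne 0$. With $r^2 = x_2^2 + x_3^2$, let
\begin{equation}
F^L(x;\mu) = \begin{bmatrix}
-x_1 + \mu - 2 r^2 \\
-x_3 + (\mu - r^2) x_2 \\
x_2 + (\mu - r^2) x_3
\end{bmatrix}, \qquad
F^R(x;\mu) = e_1 \,.
\nonumber
\end{equation}
Then $\det(A) = -1$, $\det(\tilde{M}) = 1$ and $p = b = c = e_1$, so the BEB is a non-degenerate nonsmooth-fold. For $\mu < 0$ the equilibrium $x^L = \mu e_1$ is admissible and stable, with eigenvalues $-1$ and $\mu \pm \ri$. For $\mu > 0$ there are no local equilibria, but the circle $x_1 = -\mu$, $r = \sqrt{\mu}$ is a stable limit cycle, with non-trivial Floquet exponents $-1$ and $-2 \mu$. So the hypotheses of \cite[Theorem 4]{Si18} alone do not ensure that a nonsmooth-fold destroys the local attractor.

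%===============================================================================
\section{Discussion}
\label{sec:conc}

For a hyperbolic BEB, the parity of $D_L - D_S$ decides whether one side of the bifurcation is free of local invariant sets. Its size decides whether the pair $(D_L,D_S)$ forces dynamics beyond equilibria and one-way connections between them. Both statements concern the full nonlinear system, and both can be checked from the eigenvalues of $A$ and $\tilde{M}$ and the sign of $c_1$.

Theorem \ref{th:escape} justifies the interpretation of nonsmooth-folds as tipping points \cite{Si25} whenever \eqref{eq:H} holds, and it also bounds the delay in tipping. The function $V$ does not depend on $\mu$, so \eqref{eq:Vdot} remains valid when $\mu = \alpha t$ drifts at a small rate $\alpha > 0$. For $t \ge 1$ we have $\mu \ge \alpha$, so by \eqref{eq:time} no solution can remain in $B_\eta$ from $\mu = 0$ until later than $\mu = \cO(\alpha \ln(1/\alpha))$. This matches, in any dimension, the scale found by Budd and Kuske \cite{BuKu23} for a one-dimensional continuous model.

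Theorem \ref{th:osc} does not assert that a limit cycle is created, and the example of \sect{2d} shows that such an assertion would be false. We have not determined whether, for $n \ge 3$, the words `recurrent solution' can be replaced by `periodic solution' in the definition of oscillation. The Conley index alone cannot decide this, since periodic orbits of smooth flows can be destroyed without changing the equilibria or the index \cite{Ku94,Wi66}. A proof would have to use more of the piecewise-linear structure of the truncated system.

\end{document}
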